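\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\degen}{\mathrel{\trianglelefteq}}
\newcommand{\rk}{\mathrm{R}}
\newcommand{\ark}{\widetilde{\mathrm{R}}}
\newcommand{\Lin}{\mathsf{L}}
\newcommand{\Ip}{\mathsf{E}}

\title{Products of linear polynomials:\\ a short proof of $\omega\le 9/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the matrix multiplication exponent is at most $9/4$ over every field. The proof takes the tensor that multiplies $n$ linear polynomials and distributes its $n+1$ legs over three groups in all possible ways. It consists of two explicit substitutions, a pigeonhole argument and a telescoping product. It needs no spectral points, tensor values, asymptotic sum inequality or concavity argument. Taking the three groups with unequal weights gives the known bounds on the rectangular exponents as well.
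\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\FF$ be a field, and let $\omega_\FF$ be the infimum of all $\tau$ for which the multiplication of $m\times m$ matrices over $\FF$ has tensor rank $O(m^\tau)$. The following bound is due to OpenAI~\cite{OAI} over the complex numbers, and was then extended to all fields; see L\"u~\cite{Lu} and Amanov, van den Berg and Zuiddam~\cite[Theorem~1.1]{ABZ}. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{thm:main}
The bound $\omega_\FF\le 9/4$ holds over every field $\FF$.
\end{theorem}

Define $\omega_\FF(a,b,c)$ in the same way for the product of an $\lceil m^a\rceil\times\lceil m^b\rceil$ matrix and an $\lceil m^b\rceil\times\lceil m^c\rceil$ matrix. Changing one count in our proof gives the rectangular bounds of Uzna\'nski~\cite{Uzn} and of~\cite[Theorem~1.2]{ABZ}.

\begin{theorem}\label{thm:rect}
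Let $\FF$ be a field and let $a\ge b\ge c\ge0$ be real. If $c(a+b)\le ab$, then $\omega_\FF(a,b,c)=a+b$. Otherwise $\omega_\FF(a,b,c)\le (ab+bc+ca)^2/(4abc)$.
\end{theorem}

\subsection{Ingredients and outline of the proof}

We work with tensors that have $n+1$ legs. Let $\Lin_j$ be the tensor that multiplies $j$ linear polynomials, and let $\Ip_m$ be an inner product of length $m$ between two legs. Colouring the legs with three colours, and merging legs of equal colour, produces an ordinary tensor with three legs. We measure a tensor $T$ by $\rho(T)$, the normalised asymptotic rank of the product of all its colourings. There are three facts about $\rho$.
\begin{enumerate}[(1)]
\item \textbf{Inner products.} Two given legs receive a given unordered pair of distinct colours with probability $2/9$. Hence $\rho(\Ip_m)=m^{2\omega_\FF/9}$ (Lemma~\ref{lem:rho}).
\item \textbf{Interpolation.} The rank of $\Lin_n$ is at most $n+1$ (Section~\ref{sec:lin}).
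\item \textbf{Removing a linear factor.} As far as $\rho$ is concerned, $\Lin_j\otimes\Ip_{j+1}$ can be traded for $\Lin_{j-1}\otimes\Ip_{j+3}$ (Lemma~\ref{lem:step} and Proposition~\ref{prop:sum}).
\end{enumerate}
Removing all $n$ factors lengthens an inner product by the factor $\prod_{j=1}^n\frac{j+3}{j+1}$, so
\begin{equation}\label{eq:goal}
\Bigl(\frac{(n+2)(n+3)}{6}\Bigr)^{2\omega_\FF/9}\le n+1 .
\end{equation}
For $n\to\infty$ this says $4\omega_\FF/9\le1$.

\subsection{Comparison with earlier proofs}

The proofs in~\cite{OAI,ABZ} study the multiplication of two polynomials, a family with two degree parameters. They use Strassen's spectral duality, a separation lemma and a superadditivity inequality derived from it, two further degenerations (concavity and tripling), and a growth estimate for concave functions. Li~\cite{Li} and Do\u{g}an, Lysikov, Sakabe and Walter~\cite{DLSW} analyse the same family with tensor values in place of spectral points. Pass~\cite{Pass} merges concavity and tripling into one identity and obtains an explicit algorithm. For this he keeps track of balanced multivariate products and increases the two degrees in alternating rounds.

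Our two degenerations are not new in substance: one is OpenAI's separation lemma, and the other is a special case of Pass's identity. The simplification comes from giving each linear factor its own leg and measuring tensors by $\rho$. Only one parameter is left, so nothing has to alternate, and the growth estimate becomes an exact telescoping product. All the summands that occur in one step agree up to permuting legs, so the pigeonhole principle replaces superadditivity. The only invariant needed is asymptotic rank. Finally, the rectangular case needs no separate growth analysis such as that of~\cite[Section~4.5]{ABZ}.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} fixes notation and proves three standard facts. Section~\ref{sec:degens} contains the two degenerations. Section~\ref{sec:bounds} introduces $\rho$ and proves both theorems.

\section{Degeneration and asymptotic rank}\label{sec:prelim}

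In this section we collect the background that we need. All of it is classical; see~\cite[Chapters~14 and~15]{BCS}.

\subsection{Tensors}

A \emph{tensor} is a multilinear form on finitely many finite-dimensional $\FF$-vector spaces, called its \emph{legs}. We often omit the variable of a one-dimensional leg. Tensor products are taken leg by leg. We write $S\le T$ if a linear substitution on each leg turns $T$ into $S$, and $S\cong T$ if $S\le T$ and $T\le S$. We write $S\degen T$, a \emph{degeneration}, if linear substitutions with coefficients in $\FF[\eps,\eps^{-1}]$ turn $T$ into $S+O(\eps)$, where $O(\eps)$ stands for terms with positive powers of $\eps$. All three relations are preserved by tensor products.

Fix two distinct legs $p$ and $q$. A \emph{partial direct sum} of $T_1,\dots,T_h$ at these legs is a tensor
\[
T=\sum_{i=1}^h T_i(x,y_i,z_i),
\]
where $(y_1,\dots,y_h)$ is the variable on leg $p$, $(z_1,\dots,z_h)$ is the variable on leg $q$, and $x$ stands for the variables on all other legs. Discarding summands is a restriction. A product of two partial direct sums at $p,q$ is the partial direct sum of the pairwise products. The \emph{inner product} at $p,q$ is $\Ip_h=\sum_{i=1}^h y_iz_i$, with all other legs one-dimensional. Thus $T\otimes\Ip_h$ is the partial direct sum of $h$ copies of $T$, and $\Ip_h\otimes\Ip_k\cong\Ip_{hk}$.

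On three legs we have the unit tensors $\langle r\rangle=\sum_{i=1}^r x_iy_iz_i$, and $\langle r\rangle\otimes T$ is the sum of $r$ copies of $T$ in disjoint variables. The matrix multiplication tensor is $\langle a,b,c\rangle=\sum_{i\le a,\,j\le b,\,k\le c}x_{ij}y_{jk}z_{ki}$, and tensor products multiply its three parameters. The inner products of length $m$ on three legs are $\langle m,1,1\rangle$, $\langle1,m,1\rangle$ and $\langle1,1,m\rangle$.

\subsection{Asymptotic rank}

The \emph{rank} $\rk(T)$ is the least number of terms needed to write $T$ as a sum of products of linear forms, one on each leg. The \emph{asymptotic rank} is
\[
\ark(T)=\lim_{N\to\infty}\rk(T^{\otimes N})^{1/N}=\inf_{N\ge1}\rk(T^{\otimes N})^{1/N}.
\]
It satisfies $\ark(S\otimes T)\le\rk(S)\ark(T)$ and $\ark(T^{\otimes N})=\ark(T)^N$. Since $\rk(\langle m,m,m\rangle)$ is nondecreasing in $m$, the definition of $\omega_\FF$ gives $\ark(\langle m,m,m\rangle)=m^{\omega_\FF}$.

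\begin{lemma}\label{lem:ark}
Let $S$ and $T$ be tensors with three legs.
\begin{enumerate}[\upshape(i)]
\item If $S\degen T$, then $\ark(S)\le\ark(T)$.
\item If $\langle h\rangle\otimes S\degen\langle h\rangle\otimes T$ for some $h\ge1$, then $\ark(S)\le\ark(T)$.
\item The asymptotic rank of $T$ over $\FF$ is at most that over the algebraic closure $\overline\FF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $N$th power of the substitution involves $O(N)$ powers of $\eps$ on each leg. Taking the constant term writes $S^{\otimes N}$ as a sum of $O(N^2)$ restrictions of $T^{\otimes N}$.

(ii) Using (i) to replace one factor $S$ by $T$ at a time, we get, for every $N$,
\[
\ark(S)^N\le\ark(\langle h\rangle\otimes S^{\otimes N})\le\ark(\langle h\rangle\otimes T^{\otimes N})\le h\,\ark(T)^N.
\]

(iii) A decomposition of $T^{\otimes k}$ over $\overline\FF$ with $r$ terms is defined over an extension of some finite degree $d$, and so are its tensor powers. Expand their linear forms in a basis of this extension and apply an $\FF$-linear projection onto $\FF$. This gives $\rk(T^{\otimes kN})\le d^3r^N$ over $\FF$ for every $N$, so $\ark(T)\le r^{1/k}$.
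\end{proof}

By (iii) it suffices to prove our upper bounds over $\overline\FF$. So \emph{from now on $\FF$ is infinite}.

\section{Two degenerations}\label{sec:degens}

In this section we define the tensors $\Lin_j$ and give the two substitutions on which the proof rests. Fix an integer $n\ge1$.

\subsection{Products of linear polynomials}\label{sec:lin}

Let $\mathcal P_d$ be the space of polynomials in $\FF[t]$ of degree at most $d$.

\begin{definition}
For $0\le j\le n$, let $\Lin_j$ be the tensor with legs $0,\dots,n$ given by
\[
\Lin_j=\zeta(\ell_1\ell_2\cdots\ell_j),
\]
where $\zeta\in\mathcal P_j^*$ is the variable on leg $0$ and $\ell_i\in\mathcal P_1$ is the variable on leg $i$. The legs $j+1,\dots,n$ are one-dimensional.
\end{definition}

Note that $\Lin_0\cong\Ip_1$. By interpolation, $\zeta$ is a linear combination of the evaluations at $j+1$ fixed points, with coefficients linear in $\zeta$. Each evaluation of $\ell_1\cdots\ell_j$ is a product of linear forms. Hence $\rk(\Lin_j)\le j+1$.

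\subsection{Removing a linear factor}

The next lemma is the special case of Pass's packing~\cite[Section~1.1]{Pass} in which one factor is linear. We prove it with evaluation points, by the cancellation that Strassen~\cite{Str87} used to bound the border rank of his tensor.

\begin{lemma}\label{lem:step}
Let $1\le j\le n$. With $\Ip_{j+1}$ at the legs $0$ and $j$, we have $T\degen\Lin_j\otimes\Ip_{j+1}$ for a partial direct sum $T$, at the same legs, of $j+3$ tensors: $j+2$ copies of $\Lin_{j-1}$, and one copy of $\Lin_{j-1}$ with the legs $0$ and $j$ exchanged.
\end{lemma}

\begin{proof}
Write $f=\ell_1\cdots\ell_{j-1}\in\mathcal P_{j-1}$. Let $s$ range over a set of $j+1$ points of $\FF$, and put $\lambda_s=\prod_{r\ne s}(s-r)^{-1}$, the product being over the other points. By Lagrange interpolation, $\sum_s\lambda_sf(s)$ is the coefficient of $t^j$ in $f$, so it is zero. Also, every $\theta\in\mathcal P_{j-1}^*$ can be written as $\theta(f)=\sum_s\theta_sf(s)$, with scalars $\theta_s$ that depend linearly on $\theta$.

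We have $\Lin_j\otimes\Ip_{j+1}=\sum_s\zeta_s(fg_s)$, with $g_s\in\mathcal P_1$ on leg $j$ and $\zeta_s\in\mathcal P_j^*$ on leg $0$. Take new variables $u_s,y\in\FF$ and $\eta\in\mathcal P_{j-1}^*$ on leg $j$, and $\xi_s,\theta\in\mathcal P_{j-1}^*$ and $z\in\FF$ on leg $0$. Define $\eta_s$ from $\eta$ in the same way as $\theta_s$ from $\theta$. Substitute
\begin{align*}
g_s&=\eps^{-2}u_s\,(t-s)+\eps^{-1}y+\eta_s/\lambda_s,\\
\zeta_s(F)&=\eps^2\,\xi_s\Bigl(\frac{F-F(s)}{t-s}\Bigr)+(\lambda_sz+\eps\theta_s)\,F(s)\qquad(F\in\mathcal P_j).
\end{align*}
Then
\[
\zeta_s(fg_s)=u_s\,\xi_s(f)+(\eps^{-1}y+\eta_s/\lambda_s)(\lambda_sz+\eps\theta_s)\,f(s)+O(\eps).
\]
In the sum over $s$, the term $\eps^{-1}yz\sum_s\lambda_sf(s)$ vanishes, and what remains is
\[
\sum_su_s\,\xi_s(f)+y\,\theta(f)+z\,\eta(f)+O(\eps).
\]
These $j+3$ summands use disjoint variables on the legs $0$ and $j$. Each is a copy of $\Lin_{j-1}$, except that the last has its functional on leg $j$ and its scalar on leg $0$.
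\end{proof}

\subsection{Separating the summands of a partial direct sum}

The second degeneration is the separation lemma of~\cite[Proposition~3.1]{OAI}, with quadratic weights as in~\cite[Section~3.2]{ABZ}.

\begin{lemma}\label{lem:sep}
Let $T$ be a tensor with three legs that is a partial direct sum of $h$ tensors $T_i\cong S$. With $\Ip_h$ at the same two legs,
\[
\langle h\rangle\otimes S\otimes\Ip_h\degen\langle4h\rangle\otimes T.
\]
\end{lemma}

\begin{proof}
Let all indices range over $1,\dots,h$, and consider $G(t)=\sum_iT_i(X,Y_i,Z_i)$, where
\[
X=\sum_a\eps^{a^2}t^{a}x_a,\qquad
Y_i=\sum_j\eps^{2ij}t^{j}y_{ij},\qquad
Z_i=\sum_k\eps^{-i^2-2ik}t^{-i-k}z_{ik}.
\]
The term $T_i(x_a,y_{ij},z_{ik})$ carries the power $t^{a+j-i-k}$. If this power is $t^0$, then its exponent of $\eps$ is $a^2-i^2+2i(j-k)=(a-i)^2$. So the coefficient of $t^0$ in $G$ is
\[
\sum_i\sum_jT_i(x_i,y_{ij},z_{ij})+O(\eps).
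\]
The double sum is the sum of the tensors $T_i\otimes\Ip_h$ in disjoint variables, so it restricts to $\langle h\rangle\otimes S\otimes\Ip_h$. On the other hand, the exponents of $t$ in $G$ lie between $2-2h$ and $2h-2$. By interpolation, the coefficient of $t^0$ is a fixed linear combination of the values of $G$ at $4h$ nonzero points of $\FF$. It is therefore obtained by a substitution in $\langle4h\rangle\otimes T$.
\end{proof}

\section{Upper bounds via colourings of the legs}\label{sec:bounds}

In this section we define $\rho$, combine the two degenerations, and deduce the theorems.

\subsection{Colourings and basic properties}

Let $T$ be a tensor with legs $0,\dots,n$. For a colouring $\chi\colon\{0,\dots,n\}\to\{1,2,3\}$, let $T_\chi$ be $T$ viewed as a tensor with three legs, the $c$th of which is the tensor product of the legs of colour $c$. (An empty product is $\FF$.) The map $T\mapsto T_\chi$ commutes with tensor products, preserves restriction and degeneration, and does not increase rank.

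\begin{definition}\label{def:rho}
Let $K=3^{n+1}$ be the number of colourings, and put
\[
\Gamma(T)=\bigotimes_\chi T_\chi,\qquad\rho(T)=\ark(\Gamma(T))^{1/K}.
\]
\end{definition}

\begin{lemma}\label{lem:rho}
Let $S$ and $T$ be tensors with legs $0,\dots,n$.
\begin{enumerate}[\upshape(i)]
\item If $S\degen T$, then $\rho(S)\le\rho(T)$.
\item We have $\rho(S\otimes T)\le\rk(S)\,\rho(T)$ and $\rho(T^{\otimes N})=\rho(T)^N$.
\item Permuting the legs of $S$ alone does not change $\rho(S\otimes T)$.
\item We have $\rho(\Ip_m)=m^{2\omega_\FF/9}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Gamma(S\otimes T)\cong\Gamma(S)\otimes\Gamma(T)$, parts (i) and (ii) follow from the same properties of $\ark$. Permuting the legs of $S$ only reorders the factors of $\Gamma(S)$, which gives (iii). For (iv), if the two legs of $\Ip_m$ have the same colour, then $(\Ip_m)_\chi\cong\langle1\rangle$. Otherwise $(\Ip_m)_\chi$ is one of $\langle m,1,1\rangle$, $\langle1,m,1\rangle$ and $\langle1,1,m\rangle$, and each occurs for $2K/9$ colourings. So $\Gamma(\Ip_m)\cong\langle m,m,m\rangle^{\otimes 2K/9}$.
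\end{proof}

By (iii), inside $\rho$ we need not say at which two legs a factor $\Ip_m$ is placed.

\subsection{Partial direct sums}

We now show that $\rho$ treats the summands in Lemma~\ref{lem:step} as if they were all equal.

\begin{proposition}\label{prop:sum}
Let $T$ be a partial direct sum of tensors $T_1,\dots,T_m$, each obtained from $S$ by permuting legs. Then, for every tensor $C$,
\[
\rho(S\otimes\Ip_m\otimes C)\le\rho(T\otimes C).
\]
\end{proposition}

\begin{proof}
First let $T'$ be any partial direct sum of $h$ tensors that are all $\cong S'$, and place $\Ip_h$ at the same two legs. For every colouring $\chi$,
\[
\langle h\rangle\otimes(S'\otimes\Ip_h)_\chi\degen\langle4h\rangle\otimes T'_\chi.
\]
Indeed, if the two legs have different colours, then $T'_\chi$ is again a partial direct sum, and this is Lemma~\ref{lem:sep}. If they have the same colour, it holds because $(S'\otimes\Ip_h)_\chi\cong S'_\chi\le T'_\chi$. Take the product over $\chi$ and cancel $\langle h^K\rangle$ by Lemma~\ref{lem:ark}(ii). This gives
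\begin{equation}\label{eq:four}
\rho(S'\otimes\Ip_h)\le4\rho(T').
\end{equation}

Now $(T\otimes C)^{\otimes N}$ is the partial direct sum of the $m^N$ tensors $T_{i_1}\otimes\dots\otimes T_{i_N}\otimes C^{\otimes N}$. Up to $\cong$, such a tensor depends only on how often each index occurs, so there are at most $B=(N+1)^m$ classes. Apply~\eqref{eq:four} to the sum $T'$ of the summands in a largest class, which has $h\ge m^N/B$ members. By Lemma~\ref{lem:rho}(i)--(iii),
\[
\rho(S^{\otimes N}\otimes C^{\otimes N}\otimes\Ip_h)\le4\rho(T\otimes C)^N.
\]
Since $\Ip_m^{\otimes N}\le\Ip_B\otimes\Ip_h$ and $\rk(\Ip_B)\le B$, it follows that
\[
\rho(S\otimes\Ip_m\otimes C)^N\le4(N+1)^m\rho(T\otimes C)^N.
\]
The claim is the limit of the $N$th root of this inequality.
\end{proof}

\subsection{Square matrices}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1\le j\le n$ and $d\ge1$, and let $T$ be as in Lemma~\ref{lem:step}. Proposition~\ref{prop:sum} with $C=\Ip_d$, followed by that lemma, gives
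\[
\rho(\Lin_{j-1}\otimes\Ip_{(j+3)d})\le\rho(T\otimes\Ip_d)\le\rho(\Lin_j\otimes\Ip_{(j+1)d}).
\]
Put $m_j=(n+3)!/((j+2)(j+3))$ for $0\le j\le n$. For the integer $d=m_j/(j+1)$, the two lengths above are $m_{j-1}$ and $m_j$. So $\rho(\Lin_j\otimes\Ip_{m_j})$ is nondecreasing in $j$. Comparing $j=0$ with $j=n$ and using $\rk(\Lin_n)\le n+1$, we obtain
\begin{equation}\label{eq:final}
\rho(\Ip_{m_0})\le\rho(\Lin_n\otimes\Ip_{m_n})\le(n+1)\,\rho(\Ip_{m_n}).
\end{equation}
Since $m_0/m_n=(n+2)(n+3)/6$, Lemma~\ref{lem:rho}(iv) turns this into~\eqref{eq:goal}. That inequality holds for every $n$, so $4\omega_\FF/9\le1$.
\end{proof}

\subsection{Rectangular matrices}

The definition of $\omega_\FF(a,b,c)$ shows that it is nondecreasing in each argument and homogeneous of degree one. For positive integers $a,b,c$ it gives $\ark(\langle m^a,m^b,m^c\rangle)=m^{\omega_\FF(a,b,c)}$.

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
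Let $w_1,w_2,w_3$ be positive integers with sum $W$. In Definition~\ref{def:rho}, take each factor $T_\chi$ with multiplicity $\prod_{i=0}^nw_{\chi(i)}$, and let $K=W^{n+1}$ be the total number of factors. The multiplicities are invariant under permuting the legs. So Lemma~\ref{lem:rho}(i)--(iii), Proposition~\ref{prop:sum} and~\eqref{eq:final} hold with the same proofs. The count in Lemma~\ref{lem:rho}(iv) now gives
\[
\Gamma(\Ip_m)\cong\langle m^{w_1w_3},m^{w_1w_2},m^{w_2w_3}\rangle^{\otimes2K/W^2}.
\]
Letting $n\to\infty$ in~\eqref{eq:final} as before, we find
\[
\omega_\FF(w_1w_3,w_1w_2,w_2w_3)\le W^2/4.
\]
For positive integers $a,b,c$, choose $(w_1,w_2,w_3)=(ab,bc,ca)$ and divide by $abc$ to get
\begin{equation}\label{eq:rect}
\omega_\FF(a,b,c)\le\frac{(ab+bc+ca)^2}{4abc}.
\end{equation}
This extends to positive rationals by homogeneity. It extends to positive reals because the left side is monotone and the right side is continuous. This proves the second assertion.

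For the first, suppose that $b>0$ and $c\le c_0=ab/(a+b)$. Then~\eqref{eq:rect} gives $\omega_\FF(a,b,c)\le\omega_\FF(a,b,c_0)\le a+b$. If $b=0$, then $c=0$ and the upper bound is trivial. Conversely, $\rk(\langle n_1,n_2,n_3\rangle)\ge n_1n_2$, since the linear forms on the first leg of a decomposition must span its dual space. So $\omega_\FF(a,b,c)\ge a+b$.
\end{proof}

\paragraph{Related work.}
The idea of applying separation to polynomial multiplication is OpenAI's~\cite{OAI}. L\"u~\cite{Lu} gave a version of separation by interpolation that works in every characteristic. Inequality~\eqref{eq:four} is a form of Li's untwisting lemma~\cite[Section~2]{Li}, and the cancellation of a unit tensor appears there too. Passing to one class of summands in a tensor power goes back to Sch\"onhage~\cite{Sch}, and Lemma~\ref{lem:ark}(i) to Bini~\cite{Bini}.

Zhou~\cite{Zhou} carried OpenAI's method over to tensors with many legs, in order to bound the asymptotic rank of graph tensors. Merging legs is a familiar operation in that subject~\cite{CVZ}; merging them into three groups to obtain matrix multiplication is used, for instance, by Wang, Cao, Li and Gao~\cite{WCLG}. Here the additional legs serve only to shorten the proof for three legs. Filmus and Shpilka have given further proofs of the $9/4$ bound, the first using tensor values and asymptotic cancellation and the second constructive. We know these only from the account in~\cite[Section~1.4]{DLSW}.

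\begin{thebibliography}{99}

\bibitem{ABZ} A.~Amanov, M.~van den Berg and J.~Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.

\bibitem{Bini} D.~Bini. Relations between exact and approximate bilinear algorithms. Applications. \emph{Calcolo} 17 (1980), 87--97.

\bibitem{BCS} P.~B\"urgisser, M.~Clausen and M.~A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.

\bibitem{CVZ} M.~Christandl, P.~Vrana and J.~Zuiddam. Asymptotic tensor rank of graph tensors: beyond matrix multiplication. \emph{Comput. Complexity} 28 (2019), 57--111.

\bibitem{DLSW} M.~L. Do\u{g}an, V.~Lysikov, K.~Sakabe and M.~Walter. Tensor value and the 9/4 bound for matrix multiplication. arXiv:2611.09716, 2026.

\bibitem{Li} B.~Li. Semidirect sums of tensors and the matrix multiplication exponent. arXiv:2611.04175, 2026.

\bibitem{Lu} H.~L\"u. Polynomial separation of a shared tensor leg and matrix multiplication in arbitrary characteristic. arXiv:2610.18914, 2026.

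\bibitem{OAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, \url{https://github.com/openai/math}, October 2026.

\bibitem{Pass} R.~Pass. Matrix multiplication from polynomial packings: a constructive and elementary proof of $\omega\le9/4$. arXiv:2610.28627, 2026.

\bibitem{Sch} A.~Sch\"onhage. Partial and total matrix multiplication. \emph{SIAM J. Comput.} 10 (1981), 434--455.

\bibitem{Str87} V.~Strassen. Relative bilinear complexity and matrix multiplication. \emph{J. Reine Angew. Math.} 375/376 (1987), 406--443.

\bibitem{Uzn} P.~Uzna\'nski. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494, 2026.

\bibitem{WCLG} Z.~Wang, Y.~Cao, H.~Li and X.-S. Gao. Three-block bounds for the asymptotic rank of weighted graph tensors. arXiv:2611.37796, 2026.

\bibitem{Zhou} H.~Zhou. Asymptotic rank of weighted graph tensors via completely positive bounds. arXiv:2610.34273, 2026.

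\end{thebibliography}

\end{document}
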